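\documentclass[a4paper]{jpconf}
\usepackage{amsmath}
\begin{document}
\title{Absolute calibration of a gravitational wave interferometer with a Newtonian calibrator that needs no survey}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The length scale of Virgo is now set by Newtonian calibrators, rotors whose gravity moves a mirror.
They have reached 0.12\%, against 4\% for the actuator calibration of the first science run.
Their signal varies as the inverse fourth power of distance, so they depend on a survey around the vacuum tank.

A calibration without this survey is derived. One rotor is run at three equally spaced stops on a rail.
For a cylindrical mirror of the Virgo dimensions, the signals are proved to determine the detector response exactly,
in modulus and phase, up to its sign. The position and orientation of the rail are arbitrary and unknown,
provided that the step is at least 0.5~m and the stops are at least 1.5~m from the mirror.

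A variant with two stops is less sensitive to noise. Its geometrical error is estimated at 0.009\%,
against 0.13\% in the itemized Virgo budget. The total error would be 0.054\% if parasitic couplings
stay at the level of those identified so far. The work is analytical and no measurement is reported.
\end{abstract}

\section{Introduction}
The strain $h(t)$ of a gravitational wave interferometer (ITF) is reconstructed from responses
that are all tied to one known mirror displacement. An error on this reference is passed on to $h(t)$
and to the distances of the sources.

In the first Virgo science run (VSR1), the reference came from the fringes of a free swinging Michelson.
The actuators were calibrated within 4\% and $h(t)$ within 6\%~\cite{VSR1}.
The Newtonian calibrator (NCal)~\cite{Matone,NCalO2} has since become the most accurate reference.
For the run O4, Virgo quotes 0.12\% for its NCal, 0.48\% for its photon calibrator
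and 2--3\% for the broadband $h(t)$~\cite{O4}.
The itemized NCal budget published at the start of that run totals 0.17\%.
Its largest part, 0.13\%, comes from the positions and angles of the rotors~\cite{NCalO4}.

Several methods reduce this dependence. Virgo locates the mirror by comparing rotors~\cite{NCalO4,NCalO3}.
The four-rotor design of Ross {\it et al} cancels the mirror offset at first order, for a predicted 0.15\%~\cite{Ross}.
The layouts of~\cite{NCalO4,Ross} still need the distances between rotors on opposite sides of the tank.
Inoue {\it et al} obtain the distance from the ratio of quadrupole and hexapole signals, for a known orientation~\cite{Inoue}.
The method given here removes the three coordinates of the mirror and the two angles of the beam together, and to all orders.

Two ideas are borrowed. The first is an invariant of the field gradient of a point dipole,
due to Wilson~\cite{Wilson} and developed by Clark~\cite{Clark}.
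Such invariants, measured at several points, are used to locate magnetic objects~\cite{Clark,Wiegert}.
The second is the reversal of the rotation, which was used in Virgo to measure the rotor height~\cite{NCalO3}.

Section~\ref{s:abs} gives the exact reconstruction. Its main statement is Result~2, which covers the extended mirror.
The variant with two stops follows in section~\ref{s:two}, and its errors are estimated in section~\ref{s:err}.

\section{Absolute length measurement with a movable rotor}
\label{s:abs}
The rotor centre is placed in turn at $\mathbf y_0$ and $\mathbf y_\pm=\mathbf y_0\pm\mathbf b$.
The step $b=|\mathbf b|$ lies entirely outside the tank and can be measured by counting laser fringes.
At each stop the rotor is spun about three orthogonal axes, in both senses.
These signals are first converted into a tensor, whose eigenvalues then give the response.

The mirror is taken as a rigid free mass centred at the origin.
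The ITF reads the displacement of this centre along a unit vector $\mathbf n$.
Its response $H$, in W/m at the angular frequency $\omega$, is linear and is the same in all the runs.
In practice, drifts of $H$ are divided out with a fixed line, which need not be calibrated.
The unknowns are $H$, $\mathbf y_0$, $\mathbf n$ and the direction of $\mathbf b$.

\subsection{Rotor signal}
A mass $m$ at $\mathbf y$ gives the mirror the acceleration $Gm\psi(\mathbf y)$ along $\mathbf n$, where
\begin{equation}
\psi(\mathbf y)=-\mathbf n\cdot\nabla_{\mathbf y}\left\langle|\mathbf y-\mathbf x|^{-1}\right\rangle
\end{equation}
and the brackets average over the mirror mass. Since $\psi$ is harmonic outside the mirror,
its Hessian $T$ is symmetric and traceless.

A homogeneous rotor can be shaped so that its signal at twice the spin frequency depends on $T$ alone.
Let $(\xi,\vartheta,\varphi)$ be spherical coordinates about the rotor centre and spin axis.
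The rotor has density $\rho$. It consists of an axisymmetric hub and of two lobes that fill the region
\begin{equation}
R_1\le\xi\le R_2,\qquad
\varphi\ \text{within}\ \tfrac12\arcsin(\sin^2\vartheta)\ \text{of}\ 0\ \text{or}\ \pi .
\end{equation}
The ball of radius $R_2$ must not meet the mirror.

Expand $\psi$ in solid harmonics about the rotor centre. Only the azimuthal orders $\pm2$ contribute at twice the spin frequency.
Over the lobes, $\int e^{2i\varphi}d\varphi=2\sin^2\vartheta$. This is proportional to the associated Legendre function
$P_2^2(\cos\vartheta)$, which is orthogonal to every $P_l^2$ with $l>2$.
Only the quadratic term of $\psi$ is left. For a rotation angle $\chi$ about axis 3, the second harmonic of the acceleration is thus exactly
\begin{equation}
\frac{GQ}{4}\,\mathrm{Re}\left(Ae^{-2i\chi}\right),\qquad
A=T_{11}-T_{22}+2iT_{12},\qquad
Q=\frac{32}{75}\,\rho\,(R_2^5-R_1^5).
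\label{e:sig}
\end{equation}
The moment $Q$ of the present Virgo rotors is reached for $R_2\simeq107$~mm.

The two senses of rotation are $\chi=\mp\omega t/2$. They give the complex output amplitudes
\begin{equation}
S=gA,\qquad S'=g\bar A,\qquad\text{with}\quad g=-\frac{GQ}{4\omega^2}\,H .
\label{e:S}
\end{equation}
Calibrating the ITF means finding $g$. Since $SS'=g^2|A|^2$, any non-zero signal gives the phase of $g$
modulo $\pi$, with no geometrical input. The sign is left to a separate check, as in~\cite{VSR1}.

Only $\gamma=|g|$ remains. Once the phase of $g$ is removed, the three cyclic orientations of the rotor frame
give the off-diagonal elements of $\gamma T$ and the differences of its diagonal elements.
As the trace is zero, $\gamma T$ is known at each stop. The other choice of sign amounts to reversing $\mathbf n$.

\subsection{Non-linear reconstruction}
Let $\lambda_1\ge\lambda_2\ge\lambda_3$ be the eigenvalues of $\gamma T$, and define
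\begin{equation}
\mu=\tfrac13\sqrt{-\lambda_2^2-\lambda_1\lambda_3},\qquad p=\mu^{-1/2},\qquad \kappa=-\frac{\lambda_2}{3\mu}.
\end{equation}
Up to a factor, $\mu$ is the invariant of~\cite{Wilson,Clark}.
The second difference over the stops is written $\Delta f=f_+-2f_0+f_-$.

\medskip\noindent{\bf Result 1.} {\it For a spherical mirror and any placement of the rail,}
\begin{equation}
\gamma=\left(\frac{2b^2}{\Delta p}\right)^2 .
\label{e:sphere}
\end{equation}

To prove it, take spherical coordinates $(r,\theta,\phi)$ about $\mathbf n$, with $c=\cos\theta$.
Then $\psi=c/r^2$. In units of $3/r^4$, the non-zero elements of $T$ are
$T_{rr}=2c$, $T_{\theta\theta}=T_{\phi\phi}=-c$ and $T_{r\theta}=\sin\theta$.
The eigenvalues of the $(r,\theta)$ block are $(c\pm\sqrt{4+5c^2})/2$.
They enclose the third eigenvalue $-c$, and their product is $-1-c^2$.
Hence $\mu=\gamma/r^4$, $\kappa=c$ and $\sqrt\gamma\,p=r^2$. The parallelogram identity
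\begin{equation}
\Delta(r^2)=2b^2
\label{e:par}
\end{equation}
holds wherever the mirror is, and gives~(\ref{e:sphere}).

One length is indispensable, since multiplying all distances by $k$ and $\gamma$ by $k^4$ leaves these signals unchanged.

\subsection{Cylindrical mirror}
\label{s:cyl}
The shape of a real mirror changes~(\ref{e:sphere}) at the percent level, by an amount that depends on the unknown placement.
The signals nevertheless contain enough information to remove this effect completely.
The mirror is now a homogeneous cylinder with axis $\mathbf n$, radius $R=0.175$ and half-thickness $d=0.1$,
as in Advanced Virgo~\cite{AdV}. Lengths are in metres in this subsection.

\medskip\noindent{\bf Result 2.} {\it Let $b\ge0.5$, and consider all placements whose three stops are at least $1.5$ from the mirror centre.
Then the six numbers $p_j,\kappa_j$ determine $\gamma$ uniquely.
More generally, let two such placements, with gains $\gamma\le\tilde\gamma$, give values of $\ln p_j$ and $\kappa_j$
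that differ by at most $\eta$. With $q_j=\sqrt\gamma\,p_j$,}
\begin{equation}
1-\sqrt{\gamma/\tilde\gamma}\ \le\ \frac{(e^\eta-1)(q_++2q_0+q_-)+1.4\,\eta}{2b^2-0.46}.
\label{e:stab}
\end{equation}

The proof writes $T$ as a multipole series, bounds the whole series, and then compares the two placements.

\paragraph{Multipole series.}
Let $m_l$ be the mirror average of $|\mathbf x|^lP_l(\mathbf n\cdot\mathbf x/|\mathbf x|)$. Then
\begin{equation}
\psi=r^{-2}\sum_{l\ \mathrm{odd}}a_lP_l(c),\qquad a_l=l\,m_{l-1}\,r^{1-l},\qquad a_1=1 .
\end{equation}
In units of $3/r^4$, $T_{rr}=t$, $T_{\phi\phi}=-\Lambda$, $T_{\theta\theta}=\Lambda-t$ and $T_{r\theta}=v\sin\theta$, with
\begin{equation}
t=\tfrac13\sum(l+1)(l+2)a_lP_l,\qquad
\Lambda=\tfrac13\sum a_lP'_{l+1},\qquad
v=\tfrac13\sum(l+2)a_lP'_l .
\end{equation}
The determinant of the $(r,\theta)$ block is $-\Lambda^2-F$, where
\begin{equation}
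F=t^2-t\Lambda-\Lambda^2+(1-c^2)v^2 .
\end{equation}
Set $t=2c+t_1$, $\Lambda=c+\Lambda_1$ and $v=1+v_1$. This gives
\begin{equation}
F-1=\left[3ct_1-4c\Lambda_1+2(1-c^2)v_1\right]+\left[t_1^2-t_1\Lambda_1-\Lambda_1^2+(1-c^2)v_1^2\right].
\label{e:F}
\end{equation}
The $l=3$ part of the first bracket equals $\frac53a_3(c^4+6c^2-3)$.

\paragraph{Bounds.}
For the cylinder,
\begin{align*}
m_2&=d^2/3-R^2/4=-4.323\times10^{-3},\\
m_4&=d^4/5-d^2R^2/2+R^4/8=-1.589\times10^{-5},\\
\langle|\mathbf x|^6\rangle&=R^6/4+R^4d^2/3+3R^2d^4/10+d^6/7=1.137\times10^{-5}.
\end{align*}
For $l\ge6$, $|m_l|\le\langle|\mathbf x|^6\rangle(R^2+d^2)^{(l-6)/2}$. At $r=1.5$, therefore,
\[
|a_3|\le5.77\times10^{-3},\qquad |a_5|\le1.57\times10^{-5},\qquad
|a_l|\le10^{-6}\,l\,(0.0181)^{(l-7)/2}\quad(l\ge7).
\]

Let $\sigma=\ln r$, so that $\partial_\sigma a_l=(1-l)a_l$.
On $[-1,1]$, $|P_l|$, $|P_l'|$ and $|P_l''|$ are largest at $c=1$,
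where they equal $1$, $l(l+1)/2$ and $(l-1)l(l+1)(l+2)/8$.
In each resulting majorant series, the terms from $l=7$ on decrease by a factor of more than 12,
so that their sum is below 1.1 times the $l=7$ term.
This gives the first six rows of table~\ref{t:b}. The last three follow from~(\ref{e:F}) and the product rule.

\begin{table}[ht]
\caption{\label{t:b}Upper bounds for $r\ge1.5$ and $|c|\le1$, in units of $10^{-3}(1.5/r)^2$.}
\begin{center}
\begin{tabular}{lccc}
\hline
$f$ & $|f|$ & $|\partial_\sigma f|$ & $|\partial_c f|$\\
\hline
$t_1$, terms $l\ge5$ & 0.41 & 2.0 & 8.5\\
$\Lambda_1$, terms $l\ge5$ & 0.21 & 1.0 & 2.8\\
$v_1$, terms $l\ge5$ & 1.2 & 6.1 & 12.6\\
$t_1$ & 39 & 79 & 240\\
$\Lambda_1$ & 20 & 40 & 90\\
$v_1$ & 59 & 122 & 157\\
\hline
First bracket of (\ref{e:F}), $l=3$ & 38.5 & 77 & 154\\
First bracket of (\ref{e:F}), $l\ge5$ & 4.5 & 22.2 & 69\\
Second bracket of (\ref{e:F}) & 6.2 & 25.4 & 56.2\\
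\hline
\end{tabular}
\end{center}
\end{table}

Adding the last three rows,
\begin{equation}
\left(|F-1|,\ |\partial_\sigma F|,\ |\partial_cF|\right)\le(0.05,\ 0.125,\ 0.28)\times(1.5/r)^2 .
\label{e:Fb}
\end{equation}
In particular $0.975\le F^{-1/2}\le1.026$ and $F^{-3/2}\le1.08$. The function $k=\Lambda F^{-1/2}$ then satisfies
\begin{equation}
\begin{split}
\partial_ck&\ge0.91\times0.975-\tfrac12\times1.02\times1.08\times0.28>0.73,\\
|\partial_\sigma k|&\le0.04\times1.026+\tfrac12\times1.02\times1.08\times0.125<0.11 .
\end{split}
\label{e:k}
\end{equation}

At $c=\pm1$ one has $t=2\Lambda$, hence $k=\pm1$. Since $k$ increases with $c$, $|k|\le1$ everywhere.
The characteristic polynomial of the $(r,\theta)$ block takes the value $\Lambda^2-F\le0$ at $-\Lambda$.
So $-\Lambda$ is the middle eigenvalue, and the measured quantities are
\begin{equation}
\kappa=\Lambda F^{-1/2},\qquad q=\sqrt\gamma\,p=r^2F^{-1/4}.
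\label{e:map}
\end{equation}
Let $E=q-r^2$. Since $\frac14\times1.5^2\times0.95^{-5/4}<0.6$, the bounds~(\ref{e:Fb}) give
\begin{equation}
|E|\le0.03,\qquad|\partial_\sigma E|\le0.135,\qquad|\partial_cE|\le0.168 .
\label{e:E}
\end{equation}

\paragraph{Comparison of two placements.}
Let $\delta$ denote the difference between the two placements at a given stop.
The domain of $(\sigma,c)$ is convex, so the mean value theorem applies.
From~(\ref{e:k}), then from $\ln q=2\sigma-\frac14\ln F$, and finally from~(\ref{e:E}),
\begin{align}
|\delta c|&\le0.16\,|\delta\sigma|+1.37\,|\delta\kappa|,\nonumber\\
1.95\,|\delta\sigma|&\le|\delta\ln q|+0.11\,|\delta\kappa|,\label{e:lip}\\
|\delta E|&\le0.084\,|\delta\ln q|+0.25\,|\delta\kappa|.\nonumber
\end{align}
Put $\tau=\sqrt{\tilde\gamma/\gamma}\ge1$. The second placement has $\tilde q_j=\tau q_je^{\eta_j}$ with $|\eta_j|\le\eta$.
Both placements obey~(\ref{e:par}), so $\Delta\tilde q-\Delta q=\Delta(\delta E)$, that is,
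\[
(\tau-1)\,\Delta q=\Delta(\delta E)-\tau\,\Delta\!\left[q_j(e^{\eta_j}-1)\right].
\]
By~(\ref{e:E}), $\Delta q\ge2b^2-0.12$.
By~(\ref{e:lip}) and $\ln\tau\le\tau-1$, $|\Delta(\delta E)|\le0.34(\tau-1)+1.4\,\eta$. Hence
\[
(\tau-1)(2b^2-0.46)\le\tau(e^\eta-1)(q_++2q_0+q_-)+1.4\,\eta .
\]
Division by $\tau$ gives~(\ref{e:stab}). For $\eta=0$ it gives $\tau=1$, because $2b^2\ge0.5$. This completes the proof.

\medskip
The gain is thus the only value for which the distances obtained from~(\ref{e:map}) satisfy~(\ref{e:par}).
To first order in $m_2$, it is given by~(\ref{e:sphere}) with $2b^2$ replaced by
$2b^2-\frac54m_2\,\Delta(\kappa^4+6\kappa^2)$.
By~(\ref{e:lip}), the $r_j$ and $c_j$ are also unique.
Off the beam axis, the eigenvectors then give the directions of the mirror and of the beam, up to signs.

\section{Response measurement from two stops}
\label{s:two}
Equation~(\ref{e:sphere}) can amplify relative errors on $\mu$ by $1+2r_0^2/b^2$, about 7 in a realistic layout.
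This factor can be lowered when the rail is roughly parallel to the beam, an alignment that the reconstruction above can provide.
The central stop and the horizontal spin axes are then dropped, and the distance is read from a phase difference.

\subsection{Reconstruction principle}
Let $z$ be along the beam and $y$ vertical. The nominal stops are $(D,0,\pm b)$, with $D$ unknown.
The mirror may have any known shape that is symmetric in $y$ and in $z$.
The rotor may have any known shape with a horizontal and a vertical plane of symmetry,
such as a Virgo sector rotor with its axis vertical. In~(\ref{e:S}), $A$ then stands for its complete computed amplitude.

Let $B(D)$ be the nominal value of $iA$ at the stop $+b$, with the rotor axes 1 and 2 along $x$ and $z$.
Since $\psi$ is odd in $z$, the value at $-b$ is $\bar B(D)$. The four signals are combined into
\begin{equation}
W=\left(S_+\,\bar S'_+\,\bar S_-\,S'_-\right)^{1/4}=\gamma\left(A_+\bar A_-\right)^{1/2},
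\end{equation}
where the root closest to the nominal phase is taken.
The phase of $H$ and the zero of the rotor encoder both cancel in $W$.
The distance and the gain are estimated from
\begin{equation}
\arg B(\hat D)=\arg W,\qquad \hat\gamma=|W|/|B(\hat D)| .
\label{e:two}
\end{equation}

\medskip\noindent{\bf Result 3.} {\it Near any $D$ where $d(\arg B)/dD\ne0$, the estimate $\hat\gamma$ is exact for the nominal alignment.
Its first derivatives vanish with respect to all six rigid displacements of the calibrator.}
\medskip

Indeed, $W=\gamma B(D)$ for the nominal alignment. This proves the first statement and covers the translation along $x$.
The reflection $z\to-z$ reverses the longitudinal offset and the yaw.
It changes $A_\pm$ into $-\bar A_\mp$, and so leaves $W$ unchanged.
The reflection $y\to-y$ reverses the height, the pitch and the roll, and leaves each $A$ unchanged.
Thus $W$ is even in each of these five displacements taken alone. The same holds for a tilt of the spin axis at either stop.

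\subsection{Sensitivity coefficients}
The coefficients are computed to leading order in the sizes of the mirror and rotor.
With $w=x+iz$, one has $A=-3\,\mathbf n\cdot\nabla(w^2/r^5)$. In the plane $y=0$ and for $\mathbf n$ along $z$,
\begin{equation}
B=\frac{3w^2(2x+3iz)}{r^7}.
\label{e:B}
\end{equation}
With $\tan\alpha=b/D$, this gives
\[
|B|=\frac{3\sin^4\alpha}{b^4}\sqrt{4+5\sin^2\alpha},\qquad
\arg B=2\alpha+\arctan\left(\tfrac32\tan\alpha\right).
\]
The phase increases strictly with $\alpha$. By~(\ref{e:two}), a small complex error $\epsilon$ on $\ln W$ produces
\begin{equation}
\frac{\delta\gamma}{\gamma}=\mathrm{Re}\,\epsilon-K\,\mathrm{Im}\,\epsilon,\qquad
K=\frac{d\ln|B|}{d\arg B}=\frac{16+25\sin^2\alpha}{14+10\sin^2\alpha}\cot\alpha .
\label{e:K}
\end{equation}
The layout used from here on has $\alpha=30^\circ$, $b=0.9$~m, $D=1.56$~m and $r=1.8$~m.
Then $K=2.34$ and $|\delta\gamma/\gamma|\le2.54\,|\epsilon|$.

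For the second-order terms, put the stops at $(D,\ ru_3,\ ru_1\pm b)$ and the beam along $(u_2,u_4,\sqrt{1-u_2^2-u_4^2})$.
Let $C=2\cos\alpha+3i\sin\alpha$ and $N=3\cos\alpha+2i\sin\alpha$. The expansion of $\ln A_\pm$ gives
\[
\epsilon=\left(e^{-2i\alpha}+\frac{9}{2C^2}-\frac72\cos2\alpha\right)u_1^2
+\frac{5\cos\alpha}{C^2}u_1u_2+\frac{N^2-C^2}{2C^2}u_2^2
-\left(\frac52+\frac{5i\sin\alpha}{C}\right)u_3^2-\frac{u_4^2}{2}.
\]
With~(\ref{e:K}), up to terms of third order,
\begin{equation}
\delta\gamma/\gamma=2.88\,u_1^2+2.02\,u_1u_2+1.17\,u_2^2-1.29\,u_3^2-0.50\,u_4^2 .
\label{e:hess}
\end{equation}

\section{Error estimation}
\label{s:err}
The errors of the two-stop method are propagated at leading order, for a line at 36~Hz.
The rotor errors are those published by Virgo~\cite{NCalO4}.
The tolerances on the rail and mirror, and the detector noise, are assumptions.
The outcome, in table~\ref{t:err}, is therefore a design estimate.

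\subsection{Geometry}
An error of 10~$\mu$m on the distance $2b$ between the stops gives $4\delta b/b=0.002\%$.
An unknown yaw of 10~$\mu$rad of the carriage between the stops shifts $\arg W$ by the same angle, and gives 0.002\%.
Both quantities are measured along the rail.
If the rail is placed within 5~mm and 3~mrad, equation~(\ref{e:hess}) gives less than 0.006\%.

Errors on the second moments of the mirror give
$\epsilon=\sum_i\delta\langle x_i^2\rangle\,\partial_i^2B/(2B)$.
From~(\ref{e:B}), $r^2\partial_x^2B/B=13.39+14.02i$ and $r^2\partial_z^2B/B=-6.96-12.37i$.
The $y$ term follows from the Laplace equation. Thus
\[
\delta\gamma/\gamma=\left(-19.4\,\delta\langle x^2\rangle-2.6\,\delta\langle y^2\rangle+21.9\,\delta\langle z^2\rangle\right)/(2r^2).
\]
Independent errors of $10^{-5}$~m$^2$, equivalent to about 0.1~mm on the radius, give 0.005\%.
The flats and attachments of the mirror must be included in $B(D)$ to this accuracy.

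A beam that is off centre also senses the rotation of the mirror.
A vertical offset has no first-order effect, by symmetry.
With a horizontal offset $\beta$, the ITF reads the mirror average of
$\partial_z+(\beta/J)(x\partial_z-z\partial_x)$ applied to the rotor potential, where $J=\langle x^2+z^2\rangle=0.011$~m$^2$.
On harmonic functions this average equals $\partial_zM(\partial_z)-(\beta/J)\,\partial_xM'(\partial_z)$,
with $M(k)=\sum m_lk^l/l!$. Now
\[
-M'(k)=-m_2\,kM(k)+\left(m_2^2/2-m_4/6\right)k^3+\dots
\]
The first term acts as a change of $D$ and is absorbed by~(\ref{e:two}).
For the second, the fourth horizontal derivatives of $w^2/r^5=w^{-1/2}\bar w^{-5/2}$ are at most $360/r^7$,
while its $z$ derivative has modulus $2.29/r^4$.
For $\beta=0.5$~mm~\cite{NCalO4}, this gives $|\epsilon|\le1.5\times10^{-5}$ and an error below 0.004\%.

\subsection{Parasitic couplings and noise}
At equal $Q$, the signal is 0.70 times that of a Virgo rotor at 1.7~m.
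A parasitic signal quoted as a fraction of the latter is therefore amplified by up to $2.54/0.70=3.6$.
This is the cost of removing the survey.

Many couplings can be cancelled by a standard reversal.
The whole housing, with its motor and encoder, is turned about the vertical axis by $k$ quarter turns, $k=0,\dots,3$.
The gravitational signal is multiplied by $(-1)^k$.
A coupling that is linear in scalar or vector sources fixed to the housing has the form $s_0+s_1i^k+s_2i^{-k}$,
whatever its path to the ITF output. The average of $(-1)^kS$ removes it exactly.
This covers electrical pickup, the magnetic dipole of the motor, and the force and torque on the support,
as long as these sources turn rigidly with the housing. It does not cover eddy currents induced by the ambient field.

For PVC rotors, the couplings identified in~\cite{NCalO4} are below 0.005\% (magnetic) and 0.001\% (motion of the support).
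If these levels carry over, they contribute 0.022\%, with no credit taken for the reversal.
The attraction of the upper suspension stage is at most 0.03\% of the signal~\cite{NCalO4}.
If it is modelled within 20\%, it contributes 0.015\%.

For $Q=8.4\times10^{-3}$~kg\,m$^2$ and 3~km arms, equation~(\ref{e:sig}) gives a strain of $6\times10^{-22}$.
With a noise of $4\times10^{-23}/\sqrt{\rm Hz}$ and an equally strong monitoring line,
the statistical error after 20 days is 0.018\%.

\begin{table}[ht]
\caption{\label{t:err}Errors on the modulus at 36~Hz, in percent. Terms are added in quadrature.}
\begin{center}
\begin{tabular}{lcc}
\hline
 & Virgo NCal~\cite{NCalO4} & Two stops (estimate)\\
\hline
Distance between rotors or stops & 0.12 & 0.002\\
Angle to the beam and mirror position & 0.05 & 0.006\\
Carriage yaw & -- & 0.002\\
Mirror shape & -- & 0.005\\
Beam offset & -- & 0.004\\
{\it Geometry} & {\it 0.13} & {\it 0.009}\\
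Rotor model & 0.038 & 0.038\\
Rotor deformation & 0.02 & 0.02\\
Couplings, including the suspension & $\le0.1$ & 0.027 (identified only)\\
Statistics & -- & 0.018\\
\hline
Total & 0.17 (later 0.12~\cite{O4}) & 0.054\\
\hline
\end{tabular}
\end{center}
\end{table}

The total stays below 0.12\% as long as the parasitic signal left after the reversal is below 0.03\% of a Virgo rotor signal.
The null test of~\cite{NCalO4} bounds unidentified couplings only at 0.1\%, being limited by the knowledge of the rotor angle.
That condition is therefore not established here and has to be checked on a prototype.

\section{Conclusion}
The response of an ITF can be obtained from the moment of one rotor and the step of a rail.
For a cylindrical mirror of the Virgo dimensions, it has been proved to be determined exactly and stably, up to its sign,
for every placement with $b\ge0.5$~m and $r\ge1.5$~m.
The survey of the rotors around the tank, the largest term of the itemized Virgo budget, is no longer needed.

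With two stops, all rigid placement errors enter at second order at most, and the geometrical error is estimated at 0.009\%.
The estimated total is 0.054\%, against 0.12\% in O4 and 4\% in VSR1.
This figure is conditional on the tolerances and couplings of section~\ref{s:err}.
It concerns the absolute reference at the NCal frequency.
The errors made in transferring that reference to the whole band of $h(t)$ are not reduced by this work.

\end{document}
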